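\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb,xspace,booktabs,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\N}{\mathbb N}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\distFO}{\textup{dist-FO}\xspace}
\newcommand{\linkFO}{\textup{link-FO}\xspace}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{Optimal Horizons for Locality Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a rank-preserving locality theorem with horizon $4^q$ for formulas of rank $q$ with any number of free variables. Earlier horizons were $2^{\Theta(q^2)}$ (Dreier and Toru\'nczyk) and $2^{\Theta(q\log q)}$ (Grohe and Schweikardt). The sentences in our normal form count clusters of a set, which takes linear time. We show that the base $4$ is optimal, and that both of our changes to the framework of Dreier and Toru\'nczyk are needed. When the rank need not be preserved we go further: Gaifman's theorem holds with radius $O(2^q)$. This improves the bound $4^{q-1}$ of Keisler and Lotfallah and is optimal up to a constant factor.
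\end{abstract}

\section{Introduction}

This paper determines how far a locality theorem for first-order logic has to look. Our main result is the following strengthening of the theorem of Dreier and Toru\'nczyk \cite{DT26}. The definitions are in Section~\ref{sec:prelim}.

\begin{theorem}[Locality theorem for \linkFO]\label{thm:main}
Given a \linkFO formula of distance rank $(k,q)$, one can compute an equivalent boolean combination of local \linkFO formulas and cluster sentences, all of distance rank $(k,q)$. This holds for all horizon functions, and in particular for the horizon $\rho^-(k,q)=4^q$.
\end{theorem}

Here $k$ bounds the number of free variables and $q$ the depth of the formula. The \emph{horizon} $\rho^-(k,q)$ bounds both the radius of distance atoms and the radius of the neighborhood on which a local formula depends.

The logic \linkFO has the expressive power of first-order logic. It adds one construct, the \emph{link}, to the logic \distFO of \cite{DT26}. A link says that two vertices are joined by a short walk through two definable sets. The new rank keeps the properties needed for recursive use: there are finitely many formulas of each rank, and removing a vertex does not raise the rank (Lemma~\ref{lem:removal}). A \emph{cluster sentence} counts the connected pieces of a definable set at a given scale, or tests whether two such sets are close. Given the sets, it is evaluated by breadth-first search.

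\paragraph{Comparison with the work of Dreier and Toru\'nczyk.}
The theorem of \cite{DT26} is motivated by model checking on graphs of bounded merge-width \cite{DT25}, and has horizon $9^{(k+q+1)q}$. Unlike the earlier theorem of Grohe, Kreutzer, and Siebertz \cite{GKS17}, it allows any number of free variables and leaves the structure unmodified. It also avoids the independent set problem, since its \emph{scatter sentences} refer to an arbitrary inclusion-wise maximal scattered set. Theorem~\ref{thm:main} retains these three advantages, and its proof follows the outline of theirs. We make two changes: we add links, and we replace scatter sentences by cluster sentences. The second change alone already gives an improvement for the original logic.

\begin{theorem}\label{thm:nolinks}
Theorem~\ref{thm:main} holds with \distFO in place of \linkFO for all horizon functions with $\rho^+(k+1,q-1)\ge(4k-1)\rho^-(k+1,q-1)$, and in particular for the horizon $\rho^-(k,q)=(4(k+q))^q$.
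\end{theorem}

The next theorem shows that $4^q$ cannot be improved, and that neither change can be omitted.

\begin{theorem}[Lower bounds]\label{thm:lower}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $r\ge1$, some formula with one free variable, one quantifier, and distance atoms of radius $r$ is not equivalent to any boolean combination of sentences and $(4r-1)$-local first-order formulas.
\item If Theorem~\ref{thm:main} holds with the scatter sentences of \cite{DT26} in place of cluster sentences, with or without links, then $\rho^-(k,q)\ge 2^{\lfloor (k+1)/3\rfloor}\rho^-(k+1,q-1)$ for all $k,q\ge1$.
\item If Theorem~\ref{thm:main} holds for \distFO, even with arbitrary sentences in place of cluster sentences, then $\rho^-(k,q)\ge k\cdot\rho^-(k+1,q-1)$ for all $k,q\ge1$.
\end{enumerate}
\end{theorem}

By (a), the horizon must grow by a factor of $4$ per quantifier whenever distance atoms are allowed up to the horizon. Part (b) confirms the suspicion in \cite{DT26} that scatter sentences are responsible for the quadratic exponent. The examples for (a) are finite. Those for (b) and (c) are countable; as in \cite{DT26}, equivalence refers to all structures.

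\paragraph{Comparison with the work of Grohe and Schweikardt.}
In the rank-preserving Gaifman normal form of \cite{GS26}, the horizon grows by a factor of at least $4k+2$ at a quantifier with $k$ free variables. It is thus of order $2^{\Theta(q\log q)}$, although it is quoted as $2^{\Theta(q)}$ in \cite{DT26}. The extension to weighted structures by van Bergerem, Grohe, Lenz, and Schweikardt \cite{BGLS26} also uses radii that depend on $k$. Theorem~\ref{thm:nolinks} reaches the order of growth of \cite{GS26} with sentences that are easy to evaluate, and Theorem~\ref{thm:main} goes below it. On the other hand, those two papers produce Gaifman's basic local sentences, whereas cluster counts are not first-order definable in general.

\paragraph{Comparison with the work of Keisler and Lotfallah.}
A \emph{basic local sentence} of \emph{width} $t$ and \emph{radius} $\ell$ has the form
\[
\exists x_1\ldots\exists x_t\ \bigwedge_{i<j}\dist(x_i,x_j)>2\ell\ \land\ \bigwedge_i\beta(x_i),
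\]
where $\beta$ is an $\ell$-local first-order formula. Gaifman \cite{Gai82} showed that radius $7^{q-1}$ suffices to express all sentences of quantifier rank $q$. Lifsches and Shelah lowered this to $3\cdot4^{q-1}$, and Keisler and Lotfallah to $4^{q-1}$ (see \cite{KL04}), which is the best bound we know of. Radii of order $2^q$ are known when neighborhoods are compared up to isomorphism or with infinitary counting formulas \cite{Lib00,KL05}, but those results do not give first-order normal forms.

Theorem~\ref{thm:lower}(a) may suggest that the base $4$ is optimal here too. It is not.

\begin{theorem}[Gaifman normal form with optimal radius]\label{thm:gaifman}
Given a first-order formula of quantifier rank $q$ with $k$ free variables, one can compute an equivalent boolean combination of $5(2^q-1)$-local first-order formulas and of basic local sentences of width at most $k+q$ and radius at most $50(k+1)^3\,2^q$.
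\end{theorem}

This theorem does not preserve rank. For fixed $k$, both radii are optimal up to a constant factor (Section~\ref{sec:four}); we do not determine the best constants. The following table summarizes the results for fixed $k\ge1$. All entries are new, except for the upper bound in the first row and the elementary $\Omega(2^q)$ bound in the last.

\begin{center}
\begin{tabular}{llcc}
\toprule
logic & sentences & rank preserved & optimal radius\\
\midrule
\distFO & scatter & yes & $2^{\Theta(q^2)}$\\
\distFO & cluster & yes & $2^{\Theta(q\log q)}$\\
\linkFO & cluster & yes & $4^q$\\
FO & basic local & no & $\Theta(2^q)$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines the logic and establishes its basic properties. Theorems~\ref{thm:main} and~\ref{thm:nolinks} are proved in Section~\ref{sec:proof}, Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, and Theorem~\ref{thm:gaifman} in Section~\ref{sec:gaifman}.

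\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Signatures are finite and relational, with symbols of positive arity. Structures are nonempty and may be infinite. Distances are measured in the Gaifman graph, and $N_\ell(\bar a)$ is the set of vertices within distance $\ell$ of some entry of $\bar a$. A formula $\beta(x)$ defines the set $\beta^A$ in a structure $A$.

Let $X$ be a set of vertices and $d\in\N$. A set is \emph{$d$-scattered} if its vertices have pairwise distance greater than $d$. We write $\alpha_d(X)$ for the supremum of the sizes of finite $d$-scattered subsets of $X$. The \emph{$d$-clusters} of $X$ are the connected components of the graph on $X$ that joins vertices at distance at most $d$. We write $c_d(X)\in\N\cup\{\infty\}$ for their number.

A formula $\phi(\bar x)$ is \emph{$\ell$-local} if, for all $A$ and $\bar a$, the truth value of $\phi(\bar a)$ is the same in $A$ and in the induced substructure $A[N_\ell(\bar a)]$. It is then also the same in $A[U]$ for every $U\supseteq N_\ell(\bar a)$. To verify locality we use that a path of length at most $\ell-m$ starting in $N_m(\bar a)$ is still a path in $A[N_\ell(\bar a)]$.

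\subsection{Links and cluster sentences}

\paragraph{Horizon functions.}
Let $\rho^-,\rho^+\colon\N^2\to\N_{\ge1}$ be computable. When $k$ and $q$ are clear from the context, we abbreviate
\[
\rho=\rho^-(k,q),\qquad r=\rho^-(k+1,q-1),\qquad h=\rho^+(k+1,q-1).
\]
We call $\rho^-,\rho^+$ \emph{horizon functions} if, for all $k\ge0$ and $q\ge1$,
\begin{equation}\label{eq:rho}
\rho\ge h+r\qquad\text{and}\qquad h\ge3r.
\end{equation}
In \cite{DT26} the second condition is $h\ge9^{k+1}r$. Our main example is
\[
\rho^-(k,q)=4^q,\qquad\rho^+(k,q)=3\cdot4^q.
\]
The example in Theorem~\ref{thm:nolinks} is obtained from $r=(4(k+q))^{q-1}$ and $h=(4(k+q)-1)r$.

\paragraph{Distance rank.}
A \emph{\linkFO formula of distance rank $(k,q)$}, or of \emph{rank} $(k,q)$ for short, has at most $k$ free variables and is a boolean combination of formulas of the following forms. The last two require $q\ge1$.
\begin{enumerate}
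\item First-order atoms.
\item \emph{Distance atoms} $\dist(x,y)\le d$ and $\dist(x,Y)\le d$, where $Y$ is a unary symbol and $d\le\rho$.
\item \emph{Unrestricted quantifications} $\exists z\,\psi$ and \emph{guarded quantifications}
\[
\exists z\,\bigl(\dist(z,\bar x)\le h\land\psi\bigr),
\]
where $\psi(\bar xz)$ has rank $(k+1,q-1)$.
\item \emph{Links}
\[
\exists u\,\exists v\ \bigl[\dist(x,u)\le d_1\bigr]\land\beta(u)\land\dist(u,v)\le d\land\gamma(v)\land\bigl[\dist(v,y)\le d_2\bigr],
\]
where $d\le2r$ and $d_1,d_2\le r$, and where $\beta(u)$ and $\gamma(v)$ have rank $(k+1,q-1)$ and no other free variables. The two bracketed conjuncts are the \emph{anchors}; either or both may be omitted.
\end{enumerate}
A formula is \emph{local} if it contains no unrestricted quantification and each of its links has an anchor.

The formulas without links form the logic \distFO of \cite{DT26}. The unary distance atoms there use a strict inequality, which does not affect Theorem~\ref{thm:nolinks}: its proof creates no such atoms. A first-order formula with $k$ free variables and quantifier rank $q$ has rank $(k,q)$. By induction on $q$, for a fixed signature and fixed free variables there are finitely many formulas of each rank, up to equivalence.

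\begin{lemma}\label{lem:semantic}
Every local formula $\phi(\bar x)$ of rank $(k,q)$, with $\bar x$ nonempty, is $\rho^-(k,q)$-local.
\end{lemma}
\begin{proof}
Use induction on $q$. Atoms are clear. The witness of a guarded quantification lies within distance $h$ of $\bar x$. Both witnesses of an anchored link lie within distance $3r\le h$ of $\bar x$, and so do the paths that certify its distance constraints. The subformulas evaluated at these witnesses are $r$-local, and $h+r\le\rho$.
\end{proof}

\paragraph{Cluster sentences.}
For $q\ge1$, the \emph{cluster sentences of rank $(k,q)$} are the statements
\[
c_d(\beta)\ge t\qquad\text{and}\qquad\exists u\,\exists v\ \beta(u)\land\dist(u,v)\le d\land\gamma(v),
\]
where $d\le h$, $t\le k+q$, and $\beta(u),\gamma(v)$ are local formulas of rank $(k+1,q-1)$. The first says that $\beta^A$ has at least $t$ $d$-clusters. The second kind is needed only when the input formula contains a link without anchors.

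Given the Gaifman graph of a finite structure and the sets $\beta^A,\gamma^A$, both kinds are decided in linear time. The second takes one breadth-first search. For the first, put $X=\beta^A$ and use breadth-first search to assign to each reachable vertex $u$ a nearest vertex $\pi(u)\in X$. Join $\pi(u)$ and $\pi(v)$ whenever $uv$ is an edge with $\dist(u,X)+1+\dist(v,X)\le d$. Joined vertices are at distance at most $d$. Conversely, every edge on a path of length at most $d$ between two vertices of $X$ satisfies the inequality. So the components of the resulting graph on $X$ are the $d$-clusters.

\begin{observation}\label{obs:mono}
A formula of rank $(k+1,q-1)$ with at most $k$ free variables can be rewritten as a formula of rank $(k,q)$, preserving locality and the absence of links. The same holds for cluster sentences.
\end{observation}

This follows by induction on $q$. All radius bounds grow when passing from $(k+1,q-1)$ to $(k,q)$. A guard of radius $\rho^+(k+2,q-2)\le r$ can be written with distance atoms under a guard of radius $h$. We use the observation without further mention.

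\paragraph{Removing vertices.}
The algorithm of \cite{GKS17} alternates between localizing a formula and removing a vertex, so a useful rank has to survive removal. The next lemma shows that ours does. It is not needed for the theorems.

\begin{lemma}\label{lem:removal}
Let $A$ and $B$ be structures on the same domain. Suppose that the relations of $A$, and its unary distance atoms of radius at most $\rho$, have quantifier-free definitions in $B$. Suppose also that for each $d\le\rho$ there are unary symbols $P_{d,i},Q_{d,i}$ of $B$ with
\begin{equation}\label{eq:removal}
\dist^A(x,y)\le d\iff\dist^B(x,y)\le d\ \lor\ \bigvee_i\bigl(P_{d,i}(x)\land Q_{d,i}(y)\bigr).
\end{equation}
Then every formula of rank $(k,q)$ on $A$ translates to a formula of rank $(k,q)$ on $B$. The translation depends only on the formula and the given definitions.
\end{lemma}

For example, the lemma applies when $B$ is obtained from a colored graph $A$ by deleting all edges at a vertex $w$, and marking the balls around $w$ and around the color classes. Here $P_{d,i}=N_i^A(w)$ and $Q_{d,i}=N_{d-i}^A(w)$.

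\begin{proof}
Replace atoms by their definitions and translate subformulas inductively. In a guard or a link, substitute \eqref{eq:removal} for each distance constraint and move the disjunctions outside. Each constraint then either survives or becomes a pair of unary atoms. Unary atoms on bound variables are absorbed into $\psi$, $\beta$ or $\gamma$, and those on free variables move outside. A guarded quantification that loses its guard becomes unrestricted. A link that loses an anchor is still a link. A link that loses its middle constraint splits into two quantifications of rank $(k,q)$, since $d_1,d_2\le r$.
\end{proof}

\section{Proof of the locality theorem}\label{sec:proof}

All constructions in this section are effective and introduce no new free variables.

\subsection{Separation lemma}

The first step extends \cite[Lemma 3.1]{DT26} to links.

\begin{lemma}\label{lem:sep}
Let $\phi(\bar x,\bar y)$ be a local formula of rank $(k,q)$. On tuples with $\dist(\bar x,\bar y)>\rho$, it is equivalent to a disjunction of formulas $\chi(\bar x)\land\eta(\bar y)$, where $\chi$ and $\eta$ are local of rank $(k,q)$. If $\phi$ has no links, neither do $\chi$ and $\eta$.
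\end{lemma}
\begin{proof}
Use induction on $q$. Disjunctions of this shape are closed under boolean operations, and formulas with free variables on only one side need no work. An atom with variables on both sides is false. So is a link with an anchor on each side, since it implies $\dist(\bar x,\bar y)\le4r\le\rho$.

After discarding unused variables, the remaining case is
\[
\phi=\exists z\,\bigl(\dist(z,\bar x\bar y)\le h\land\psi\bigr).
\]
This is the disjunction of $\exists z\,(\dist(z,\bar x)\le h\land\psi)$ and the symmetric formula for $\bar y$. In the first of these, $\dist(\bar xz,\bar y)>\rho-h\ge r$. By induction we may replace $\psi$ there by $\bigvee_i\chi_i(\bar xz)\land\eta_i(\bar y)$, and we obtain
\[
\bigvee_i\ \eta_i(\bar y)\land\exists z\,\bigl(\dist(z,\bar x)\le h\land\chi_i(\bar xz)\bigr).
\]
The second formula is treated in the same way.
\end{proof}

\subsection{Far quantification lemma}

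\begin{lemma}\label{lem:far}
Let $k,q\ge1$, let $\beta(z)$ be local of rank $(k+1,q-1)$, and let $\bar x$ be a nonempty tuple of at most $k$ variables. Then
\[
\exists z\,\bigl(\dist(z,\bar x)>r\land\beta(z)\bigr)
\]
is equivalent to a boolean combination of local formulas and cluster sentences of rank $(k,q)$. If $h\ge(4k-1)r$ and $\beta$ has no links, then no links are needed.
\end{lemma}
\begin{proof}
Fix $A$ and $\bar a$, and put
\[
X=\beta^A,\qquad X_i=X\cap N_r(a_i),\qquad X'=\bigcup_iX_i,\qquad I=\{i:X_i\ne\emptyset\}.
\]
We have to decide whether $X\ne X'$. Let $2r\le d\le h-r$. Each $X_i$ has diameter at most $d$, so $c_d(X')\le k$. We claim that $X\ne X'$ if and only if
\begin{equation}\label{eq:far}
\text{some $z\in X$ has $r<\dist(z,\bar a)\le h$,}\qquad\text{or}\qquad c_d(X)>c_d(X').
\end{equation}
Either condition implies $X\ne X'$. Conversely, suppose the first condition fails. Then every vertex of $X\setminus X'$ is at distance more than $h-r\ge d$ from $X'$. Hence $c_d(X)=c_d(X')+c_d(X\setminus X')$, which proves the claim.

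The first condition in \eqref{eq:far} is a guarded quantification of rank $(k,q)$. Cluster sentences of rank $(k,q)$ compare $c_d(X)$ with every number up to $k+1$. The set $I$ is determined by guarded quantifications. It remains to find, using local formulas, an admissible $d$ and the value $c_d(X')$.

\emph{With links.} Take $d=2r$. Then $c_d(X')$ is the number of components of the graph on $I$ in which $i$ and $j$ are adjacent when $\dist(X_i,X_j)\le2r$. This adjacency is expressed by the local link
\[
\exists u\,\exists v\ \dist(x_i,u)\le r\land\beta(u)\land\dist(u,v)\le2r\land\beta(v)\land\dist(v,x_j)\le r.
\]
A case distinction over the finitely many graphs finishes this case.

\emph{Without links.} Suppose $h\ge(4k-1)r$. If $I=\emptyset$, take $d=2r$; then $c_d(X')=0$. Otherwise put $Z=\{a_i:i\in I\}$. For $i,j\in I$ and $d\ge2r$,
\[
\dist(a_i,a_j)\le d-2r\ \Longrightarrow\ \dist(X_i,X_j)\le d\ \Longrightarrow\ \dist(a_i,a_j)\le d+2r.
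\]
Therefore $c_{d+2r}(Z)\le c_d(X')\le c_{d-2r}(Z)$. The $k+1$ numbers $c_0(Z),c_{4r}(Z),\dots,c_{4kr}(Z)$ are non-increasing and lie in $[k]$. So $c_{4(j-1)r}(Z)=c_{4jr}(Z)$ for some $j\in[k]$. Take the least such $j$ and put $d=(4j-2)r\le h-r$. Then $c_d(X')=c_{4jr}(Z)$. Given $I$, both $j$ and this value are determined by distance atoms of radius at most $4kr\le\rho$.
\end{proof}

\subsection{Proof of the locality theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:nolinks}]
Use induction on $q$, for all $k$ at once. Atoms are local and boolean operations cause no difficulty, so let $\phi$ be a quantification or a link. By induction, its subformulas ($\psi$, or $\beta$ and $\gamma$) are boolean combinations of local formulas and cluster sentences of rank $(k+1,q-1)$. By distinguishing cases on the truth values of these sentences, we may assume that the subformulas are local.

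A guarded quantification or an anchored link is now local, and a link without anchors is a cluster sentence. So let $\phi=\exists z\,\psi(\bar xz)$, where $\bar x$ lists the free variables of $\phi$. If $\bar x$ is empty, then $\phi$ is equivalent to $c_0(\psi)\ge1$. Otherwise it is equivalent to
\[
\exists z\,\bigl(\dist(z,\bar x)\le h\land\psi\bigr)\ \lor\ \exists z\,\bigl(\dist(z,\bar x)>r\land\psi\bigr).
\]
The first disjunct is local. Lemma~\ref{lem:sep}, applied at rank $(k+1,q-1)$, turns the second into a disjunction of formulas $\chi(\bar x)\land\exists z\,(\dist(z,\bar x)>r\land\eta(z))$. Now apply Lemma~\ref{lem:far}.

Under the hypothesis of Theorem~\ref{thm:nolinks}, none of these steps introduces a link.
\end{proof}

\section{Lower bounds}\label{sec:lower}

All structures in this section are undirected graphs with unary predicates.

\subsection{The factor four}\label{sec:four}

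Theorem~\ref{thm:lower}(a) is the case $r'=r$ of the following lemma.

\begin{lemma}\label{lem:four}
Let $r\ge1$ and $r'\ge0$. Even on finite graphs, the formula
\[
\phi(y)=\exists z\,\bigl(X(z)\land\dist(z,Y)\le r'\land\dist(z,y)>r\bigr)
\]
is not equivalent to a boolean combination of sentences and $(3r+r'-1)$-local first-order formulas.
\end{lemma}
\begin{proof}
For finite sets $T\subseteq U$, define a graph $G(U,T)$ as follows. Mark the elements of $U$ by $X$. For each nonempty $S\subseteq U$, add a vertex $c_S$ and join it to each element of $S$ by a new path of length $r$. Attach to each $u\in U$ a pendant path of length $r'$, and mark its end by $Y$ if $u\in T$. Then $\phi(c_S)$ holds if and only if $T\not\subseteq S$.

Let $\lambda(y)$ be $(3r+r'-1)$-local, and let $\emptyset\ne S\subseteq T$. Each $u\in U\setminus S$ is at distance $3r$ from $c_S$. So the ball of radius $3r+r'-1$ around $c_S$ is the same in $G(U,T)$ and in $G(U,S)$, and $\lambda(c_S)$ has the same truth value in both graphs.

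The vertices of $G(U,S)$ can be coded by bounded tuples of elements and subsets of $U$. Thus $G(U,S)\models\lambda(c_S)$ is a monadic second-order property of the set $U$ with the marked subset $S$. Such a property is constant on all pairs with $|S|\ge M$ and $|U\setminus S|\ge M$, for a sufficiently large $M$ (see \cite{Lib04}).

Given finitely many formulas $\lambda$, choose one $M$ for all of them, and take $|S|=M$, $|T|=2M$, $|U|=3M$. Then $c_S$ and $c_T$ agree on every $\lambda$ in the single graph $G(U,T)$, but they disagree on $\phi$.
\end{proof}

The lemma also bounds the radius in Theorem~\ref{thm:gaifman} from below. On graphs, $\dist(z,y)\le2^j$ and $\dist(z,Y)\le2^j-1$ are expressible with quantifier rank $j$. Taking $r=2^{q-1}$ and $r'=r-1$ shows that the local formulas need radius at least $2^{q+1}-1$.

For basic local sentences there is a simpler, standard example. Let $q\ge3$ and $d=2^{q-2}$. The sentence $\exists x\exists y\,(X(x)\land Y(y)\land\dist(x,y)\le d)$ has quantifier rank $q$. Take infinitely many two-way infinite paths, each with one $X$-vertex and one $Y$-vertex, at distance $d$ in one structure and $d+1$ in another. For $2\ell<d$, the two structures have the same $\ell$-balls, each occurring in infinitely many components. So radius at least $2^{q-3}$ is needed.

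\subsection{Scatter sentences}

For the other two lower bounds we use the formula
\[
\mathrm{far}(\bar y)=\exists z\,\bigl(X(z)\land\dist(z,\bar y)>r\bigr),
\]
which has rank $(k,q)$ when $|\bar y|\le k$.

Both constructions use vertices called \emph{centers}. Each center is joined to infinitely many $X$-vertices by internally disjoint paths of length $r$, called \emph{legs}. The graphs are countable and have girth at least $4r$. Distinct $X$-vertices are at distance at least $2r$, and the only paths of length $2r$ between them consist of two legs of one center. Finally we \emph{pad} the graph: at each vertex we attach a new unmarked tree in which every node has countably infinitely many children.

For $\ell\le r$, the $\ell$-ball around a vertex is then the infinitely branching tree of depth $\ell$. Its isomorphism type, including the marks, is determined by which of the following cases holds:
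\begin{itemize}
\item[$(\emptyset)$] the ball contains no $X$-vertex;
\item[$(j)$] it contains exactly one $X$-vertex, at distance $j\le\ell$;
\item[$(*)$] $\ell=r$ and the vertex is a center.
\end{itemize}

We recall the scatter sentences of \cite{DT26}. For each structure $A$, radius $R$ and formula $\beta(x)$, one fixes an arbitrary value $s_{A,R,\beta}$ which is the size of an inclusion-wise maximal $R$-scattered subset of $\beta^A$. A scatter sentence asserts $s_{A,R,\beta}\ge t$, and the locality theorem is required to hold for every choice of the values. In a scatter sentence of rank $(k,q)$, the formula $\beta$ is local of rank $(k+i,q-i)$ for some $i\in[q]$, and $4\rho^-(k+i,q-i)\le R\le\rho$. In particular, $\beta$ is $\ell$-local for $\ell=\min(r,\lfloor R/4\rfloor)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
The claim is trivial for $k=1$. Let $k\ge2$ and $m=\lfloor(k-2)/3\rfloor$, and suppose that $\rho<2^{m+1}r$.

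A \emph{star} is a center with its own infinite set of $X$-vertices. For $i\in[m]$, the graph $G_i$ consists of three stars, with the middle center joined to each outer center by a path of length $2^ir$. The graph $G_0$ has three disjoint infinite sets $P_1,P_2,P_3$ of $X$-vertices and two centers, one with legs to $P_1\cup P_2$ and the other with legs to $P_2\cup P_3$.

Let $A$ be the padded disjoint union of $G_0,\dots,G_m$, and let $B$ be $A$ together with one extra padded star. Let $\bar a$ list the $3m+2\le k$ centers of $A$. Then $\mathrm{far}(\bar a)$ is false in $A$ and true in $B$, while every local formula has the same value at $\bar a$ in both. It suffices to show that for all $R$ and $\beta$ as above we can choose $s_{A,R,\beta}=s_{B,R,\beta}$.

If $\beta$ holds in case $(\emptyset)$, choose both values infinite. If it holds nowhere, both are $0$. Otherwise let $J$ be the set of $j$ such that $\beta$ holds in case $(j)$.
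\begin{itemize}
\item If $J\ne\emptyset$, put $u=r+\max J$. A \emph{tip} is a vertex at depth $\max J$ in the tree attached to an $X$-vertex.
\item If $J=\emptyset$, then $\beta$ defines the centers, so $\ell=r$ and $R\ge4r$. Put $u=0$ and call the centers \emph{tips}.
\end{itemize}
In both cases the tips satisfy $\beta$, and each vertex satisfying $\beta$ is within distance $u$ of a center.

If $R<2u$, both structures contain an infinite $R$-scattered set of tips, and we choose both values infinite. So let $R\ge2u$. The extra star then contributes exactly one vertex to every maximal $R$-scattered subset of $\beta^B$. We show that some padded $G_i$ has maximal $R$-scattered sets of $\beta$-vertices of both sizes $1$ and $2$.

Suppose $R-2u<2r$. Then $J\ne\emptyset$, and we use $G_0$. A tip over $P_2$ is within distance $u$ of both centers, so it forms a maximal set. A tip over $P_1$ and a tip over $P_3$ are at distance $2u+2r>R$, and each center is within distance $u$ of one of them. So they also form a maximal set.

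Otherwise $2^ir\le R-2u<2^{i+1}r$ for some $i\in[m]$, and we use $G_i$. Every $\beta$-vertex of $G_i$ is within distance $2u+2^ir\le R$ of a tip of the middle star, so such a tip forms a maximal set. Two tips, one from each outer star, are at distance $2u+2^{i+1}r>R$, and every $\beta$-vertex of $G_i$ is within distance $2u+2^ir$ of one of them. So they too form a maximal set.

Use the set of size $2$ in $A$, the set of size $1$ in $B$, and identical sets in the other components of $A$. The two totals are equal.
\end{proof}

\subsection{Formulas without links}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
By \eqref{eq:rho} we may assume $k\ge3$. Suppose $\rho<kr$. Put $T=\lfloor(k-1)/2\rfloor$ and $L_t=2(t+1)r$, so that $L_T\ge kr>\rho$.

A \emph{block} is a copy of $\mathbb Q\cap[0,1)$, marked by $X$. For each dyadic interval $S=[i2^{-m},(i+1)2^{-m})\subseteq[0,1)$, it comes with countably infinitely many centers whose legs lead to the elements of $S$. A center is \emph{full} if $S=[0,1)$.

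Take blocks $P_0$ and $P_t,P'_t$ for $t\in[T]$, with full centers $a_0$ and $a_t,a'_t$. For $1\le t<T$, add a path of length $L_t-r$ from $a_t$ to an element of $P'_t$, and another from $a'_t$ to an element of $P_t$. Pad the resulting graph. Now choose:
\begin{itemize}
\item centers $b_1,b'_1$ for the two halves of $P_0$;
\item for $1\le t<T$, full centers $b_{t+1}\ne a_t$ of $P_t$ and $b'_{t+1}\ne a'_t$ of $P'_t$;
\item a full center $b_0$ of $P_T$.
\end{itemize}
The tuples $\bar a$ and $\bar b$ have length $2T+1\le k$. The formula $\mathrm{far}(\bar a)$ is false, and $\mathrm{far}(\bar b)$ is true because of $P'_T$. We show that $\bar a$ and $\bar b$ satisfy the same local \distFO formulas of rank $(k,q)$. We use three facts.

\begin{enumerate}[label=(\roman*)]
\item We have $\dist(b_t,b'_t)=L_t$ for $t\in[T]$, and $\dist(a_t,a'_t)=L_t$ for $t<T$. All other pairs of entries of either tuple lie in different components. In particular, distinct entries are at distance at least $4r$.
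\item The nearest $X$-vertex outside $N_r(b_t)$ is at distance $L_t-r$ from $b_t$, for $t\in[T]$. The same holds for $b'_t$, and for $a_t$ and $a'_t$ when $t<T$. Each of these pairs covers all $X$-vertices of its component by its two $r$-balls. Each of $a_0,a_T,a'_T,b_0$ does so alone.
\item All centers have isomorphic $2r$-balls. Indeed, the ball around a center for $S$ contains the elements of $S$ and infinitely many other centers for each dyadic subinterval of $S$, while the added paths look like padding within it. An affine bijection between two dyadic intervals extends to an isomorphism.
\end{enumerate}

By (i) and $L_T>\rho$, the tuples agree on all atoms; note that every entry is at distance $r$ from $X$. Consider a guarded quantification $\exists z\,(\dist(z,\bar y')\le h\land\psi)$, and let $\bar a',\bar b'$ be the subtuples corresponding to $\bar y'$. Given a witness $z$ for $\bar a'$, we find one for $\bar b'$; the converse is symmetric. We use Lemmas~\ref{lem:semantic} and~\ref{lem:sep} at rank $(k+1,q-1)$.

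Suppose $z$ is within distance $r$ of an entry of $\bar a'$. That entry and $z$ are at distance more than $r$ from the other entries. So the truth of $\psi$ depends only on the position of $z$ in the $2r$-ball of that entry, and on the $r$-balls of the other entries. We transport $z$ by (iii).

Now suppose $r<\dist(z,\bar a')\le h$. It suffices to find $z'$ with $r<\dist(z',\bar b')\le h$ whose $r$-ball is isomorphic to that of $z$. Each of the cases $(\emptyset)$, $(*)$ and $(j)$ with $1\le j\le r$ occurs at a distance in $(r,2r]$ from every center. This settles the case $z\notin X$. If $z\in X$, then by (ii) the tuple $\bar a'$ contains exactly one of $a_t,a'_t$ for some $t$ with $L_t-r\le h$. Then $\bar b'$ contains exactly one of $b_t,b'_t$, and (ii) provides $z'$. In the converse direction $t=T$ cannot arise, because $L_T-r>\rho-r\ge h$.

Since $\bar a$ and $\bar b$ lie in the same structure, sentences cannot distinguish them either.
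\end{proof}

\section{Gaifman normal form with optimal radius}\label{sec:gaifman}

We use an Ehrenfeucht--Fra\"iss\'e game with a shrinking horizon, in the manner of Keisler and Lotfallah \cite{KL04}. As in the classical proofs, the game compares maximum scattered sets near the chosen vertices with those in the whole structure.

The factor $4$ in Section~\ref{sec:proof} arises from two steps of length $r$ and a jump of length $2r$ between vertices of one definable set. The new idea is to make each jump only as long as the type of its endpoints requires. The required length changes slowly along paths, so long jumps cannot occur close to short ones. As a result, all the jumps together cost only a constant factor.

\subsection{Counting lemma}

We will need scattered sets at scales much smaller than the locality radius of the formula defining them. The following lemma recovers their sizes from basic local sentences. Put $F(0)=1$ and $F(t)=5t^3$ for $t\ge1$.

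\begin{lemma}\label{lem:count}
Let $\ell\ge1$, and let $\beta(x)$ be an $\ell$-local first-order formula with $\alpha_{2\ell}(\beta^B)\le t$. Suppose that $A$ and $B$ agree on all basic local sentences of width at most $t+1$ and radius at most $F(t)\ell$. Then $\alpha_D(\beta^A)=\alpha_D(\beta^B)$ for every $D\le2\ell$.
\end{lemma}
\begin{proof}
Use induction on $t$, and put $R=2\ell$. The sentences of radius $\ell$ give
\begin{equation}\label{eq:total}
\alpha_R(\beta^A)=\alpha_R(\beta^B)\le t.
\end{equation}
This settles $t=0$. Let $t\ge1$, and fix $D\le R$ and a threshold $M\ge1$. The \emph{kind} of an $R$-cluster $C$ of $\beta^A$ or $\beta^B$ is the pair
\[
(s,c)=\bigl(\alpha_R(C),\ \min(M,\alpha_D(C))\bigr).
\]
Let $n^A_{s,c}$ and $n^B_{s,c}$ be the numbers of clusters of this kind. Both $\alpha_R$ and $\alpha_D$ are additive over $R$-clusters. As $M$ is arbitrary, it suffices to prove $n^A_{s,c}=n^B_{s,c}$ for every kind.

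In a cluster of kind $(s,c)$, any two vertices are joined by a chain of at most $2s-1$ steps, each of length at most $R$. This is because every second vertex of a shortest chain gives an $R$-scattered set. Hence the union of these clusters is defined by a first-order formula $\beta_{s,c}(x)$. It says that $\beta(x)$ holds, that the $\beta$-vertices reachable from $x$ in $2s$ steps are already reachable in $2s-1$ steps, and that they form a set of kind $(s,c)$. This formula is $(2sR+\ell)$-local, hence $\ell'$-local for $\ell'=5s\ell$.

Consider a kind with $s\cdot n^B_{s,c}\le t/2$, and put $t'=n^B_{s,c}<t$. Its clusters have diameter at most $2\ell'$, so $\alpha_{2\ell'}(\beta_{s,c}^B)\le t'$. We also have $F(t')\ell'\le F(t)\ell$. For $t'=0$ this follows from $s\le t$, and otherwise from $25s\,(t/2s)^3\le5t^3$. The induction hypothesis therefore gives $\alpha_R(\beta_{s,c}^A)=\alpha_R(\beta_{s,c}^B)$, that is, $s\cdot n^A_{s,c}=s\cdot n^B_{s,c}$.

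By \eqref{eq:total}, we have $\sum s\cdot n^A_{s,c}=\sum s\cdot n^B_{s,c}\le t$. So at most one kind has $s\cdot n^B_{s,c}>t/2$, and for that kind equality follows by subtraction.
\end{proof}

\subsection{Interaction lemma}

Fix $k\ge0$ and $q\ge1$, and put $N=k+q$ and $g_j=5(2^j-1)$.

\paragraph{Types.}
We define finite sets $\Phi_0\subseteq\dots\subseteq\Phi_q$, where $\Phi_j$ consists of $g_j$-local first-order formulas with at most $N$ free variables. The \emph{$j$-type} of a nonempty tuple records which formulas of $\Phi_j$ it satisfies. There are finitely many $j$-types of tuples of length at most $N$, and each is defined by a $g_j$-local formula. We identify a $j$-type $X$ of single vertices with that formula. Let $\Phi_0$ consist of the atomic formulas.

Suppose $\Phi_j$ is defined, and put $n=2^j$. A \emph{weighting} is a function $\delta$ from the $j$-types of single vertices to $\{0,\dots,2n\}\cup\{\infty\}$. We write $\delta(u)$ for the weight of the type of a vertex $u$. Types and vertices of finite weight are \emph{small}. Two vertices $u,v$ of one structure \emph{interact} if
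\begin{equation}\label{eq:interact}
\dist(u,v)\le n\qquad\text{or}\qquad2\,\dist(u,v)+\delta(u)+\delta(v)\le8n.
\end{equation}
The second alternative requires both vertices to be small. Let $\Gamma(\bar a)$ be the set of vertices that interact with some entry of $\bar a$. Then $\Gamma(\bar a)\subseteq N_{4n}(\bar a)$.

We obtain $\Phi_{j+1}$ by adding to $\Phi_j$ the following formulas, for all weightings $\delta$, all $j$-types $X$ and $\tau$, and all nonempty tuples $\bar y$ of fewer than $N$ variables.
\begin{enumerate}[label=(F\arabic*)]
\item For $m\le n$: some vertex of type $X$ is within distance $m$ of $y$.
\item There is $z\in\Gamma(\bar y)$ such that $\bar yz$ has type $\tau$.
\item For small $X$: every vertex of type $X$ within distance $\delta(X)$ of $X\cap\Gamma(\bar y)$ belongs to $\Gamma(\bar y)$.
\item For small $X$ and $t\le N$: $\alpha_{\delta(X)}(X\cap\Gamma(\bar y))\ge t$.
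\end{enumerate}
If $z\in\Gamma(\bar y)$ is small, then \eqref{eq:interact} gives
\[
\dist(z,\bar y)+\delta(z)\le\max\bigl(3n,\ 4n+\delta(z)/2\bigr)\le5n.
\]
So these formulas involve only paths and $j$-types of vertices within distance $5n$ of their free variables. They are therefore local with radius $5n+g_j=g_{j+1}$.

\paragraph{Weights.}
Now fix two structures $A$ and $B$. For a $j$-type $X$, let $\delta_j(X)$ be the least $D\le2^{j+1}$ such that
\[
\alpha_D(X^A)<N\qquad\text{or}\qquad\alpha_D(X^B)<N,
\]
and let $\delta_j(X)=\infty$ if there is no such $D$. This is a weighting. We write $u\sim_jv$ for the corresponding interaction relation, in either structure. It is reflexive and symmetric.

\begin{lemma}\label{lem:interact}
Let $j<q$, and suppose $u\sim_jx$ and $v\sim_jx'$. Suppose that either $x=x'$, or $x$ and $x'$ have the same small $j$-type $X$ and $\dist(x,x')\le\delta_j(X)$. Then $u\sim_{j+1}v$.
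\end{lemma}
\begin{proof}
Put $n=2^j$. We first show that, for any vertices $w$ and $z$ with $\delta_j(z)$ finite,
\begin{equation}\label{eq:lip}
\dist(w,z)\le m\le n\quad\Longrightarrow\quad\delta_{j+1}(w)\le\delta_j(z)+2m.
\end{equation}
Let $Z$ be the $j$-type of $z$, let $W$ be the $(j+1)$-type of $w$, and put $D=\delta_j(Z)$. By (F1), in both structures each vertex of type $W$ is within distance $m$ of a vertex of type $Z$. So a $(D+2m)$-scattered set of $N$ vertices of type $W$ yields a $D$-scattered set of $N$ vertices of type $Z$ in the same structure. In one of the structures no such set exists. As $D+2m\le4n=2^{j+2}$, this proves \eqref{eq:lip}.

If $x=x'$ is not small, then $\dist(u,v)\le2n$ and we are done. Otherwise $x$ and $x'$ have the same finite weight $D\le2n$, and $\dist(x,x')\le D$. We claim that
\begin{equation}\label{eq:half}
2\,\dist(u,x)+\delta_{j+1}(u)+D\le8n.
\end{equation}
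If $\dist(u,x)\le n$, then \eqref{eq:lip} gives $\delta_{j+1}(u)\le4n$, so the left side is at most $2n+4n+2n$. If not, the second alternative of \eqref{eq:interact} holds for $u$ and $x$. Then \eqref{eq:lip} with $m=0$ gives $\delta_{j+1}(u)\le\delta_j(u)$, and \eqref{eq:half} follows.

The same inequality holds for $v$ and $x'$. Adding the two, and using $\dist(u,v)\le\dist(u,x)+D+\dist(x',v)$, we get
\[
2\,\dist(u,v)+\delta_{j+1}(u)+\delta_{j+1}(v)\le16n=8\cdot2^{j+1}.\qedhere
\]
\end{proof}

Taking $x=x'=u$ shows in particular that $u\sim_jv$ implies $u\sim_{j+1}v$.

\subsection{Proof of the normal form}

\begin{proof}[Proof of Theorem~\ref{thm:gaifman}]
The case $q=0$ is trivial, so let $q\ge1$. Suppose that $A$ and $B$ agree on all basic local sentences of width at most $N$ and radius at most $50(k+1)^32^q$. Suppose also that two $k$-tuples, one in each structure, satisfy the same $g_q$-local formulas. We show that Duplicator wins the $q$-round Ehrenfeucht--Fra\"iss\'e game from these tuples.

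By compactness, this implies that the required boolean combination exists. It can be computed by enumerating candidates, with quantifiers explicitly relativized to balls, together with proofs of equivalence.

Call a pair of tuples $\bar a$ in $A$ and $\bar b$ in $B$, both of length $N-j$, \emph{$j$-good} if their index set can be partitioned into \emph{groups} such that:
\begin{enumerate}[label=(\roman*)]
\item for each group $K$, the subtuples $\bar a_K$ and $\bar b_K$ have the same $j$-type;
\item entries from different groups are not related by $\sim_j$, in either structure.
\end{enumerate}
The initial position is $q$-good, with at most one group. A $0$-good position is a partial isomorphism, since the vertices of any true atom are related by $\sim_0$. It remains to show that Duplicator can pass from a $(j+1)$-good position $(\bar a,\bar b)$ to a $j$-good one.

Put $n=2^j$, and let $\Gamma$ refer to $\sim_j$. The current groups satisfy (i) and (ii) for $j$ as well. By Lemma~\ref{lem:interact} and (ii), the sets $\Gamma(\bar a_K)$ are pairwise disjoint, and so are the sets $\Gamma(\bar b_K)$. By symmetry, assume that Spoiler picks a vertex $x$ of $A$.

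Suppose that $x\in\Gamma(\bar a_K)$ for some $K$. By (F2) there is $x'\in\Gamma(\bar b_K)$ such that $\bar a_Kx$ and $\bar b_Kx'$ have the same $j$-type. Duplicator plays $x'$ and adds the new index to $K$. Condition (ii) holds by disjointness.

Now suppose that $x\notin\Gamma(\bar a)$, and let $X$ be its $j$-type. If there is $x'\in X^B\setminus\Gamma(\bar b)$, Duplicator plays it and starts a new group. So assume, for a contradiction, that
\[
X^B\subseteq\Gamma(\bar b).
\]
The type $X$ must be small. Otherwise \eqref{eq:interact} gives $X^B\subseteq N_n(\bar b)$, so that $\alpha_{2n}(X^B)\le|\bar b|<N$, and $X$ is small after all. Put $D=\delta_j(X)\le2n$.

We apply Lemma~\ref{lem:count} to $X$, with $\ell=5n$ and $t=|\bar b|=k+i$, where $i=q-j-1$. Since $X^B\subseteq N_{4n}(\bar b)$, we have $\alpha_{2\ell}(X^B)\le t$. The required width is $t+1\le N$. Using $k+i\le(k+1)\max(i,1)$ and $\max(i,1)^3\le4\cdot2^i$, the required radius is
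\[
F(t)\ell\le5(k+1)^3\cdot4\cdot2^i\cdot5\cdot2^j=50(k+1)^32^q.
\]
Thus $\alpha_D(X^A)=\alpha_D(X^B)$. By the choice of $D$, this number is less than $N$.

Put $P_K=X^A\cap\Gamma(\bar a_K)$ and $Q_K=X^B\cap\Gamma(\bar b_K)$. The sets $Q_K$ partition $X^B$. By Lemma~\ref{lem:interact} and (ii), they are pairwise at distance more than $D$. So each $\bar b_K$ satisfies (F3), and therefore so does each $\bar a_K$. It follows that the disjoint sets $P_K$, together with $\{x\}$, are pairwise at distance more than $D$. Moreover, (F4) gives $\alpha_D(P_K)=\alpha_D(Q_K)$, since the latter is less than $N$. Hence
\[
\alpha_D(X^A)\ \ge\ 1+\sum_K\alpha_D(P_K)\ =\ 1+\sum_K\alpha_D(Q_K)\ =\ 1+\alpha_D(X^B),
\]
a contradiction.
\end{proof}

The factor $(k+1)^3$ enters only through Lemma~\ref{lem:count}. If one allows the sentences $\alpha_D(\beta)\ge t$ directly, with $D\le2^q$, $t\le k+q$ and $\beta$ a $5(2^{q-1}-1)$-local formula, then the same proof gives a normal form in which no radius depends on $k$.

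\end{document}
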